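\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\d{\partial}
\def\db{\bar\partial}
\def\eps{\varepsilon}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\id{\mathrm{id}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Ueda's foliation problem for complex tori:\\ torsion normal bundles and doubly exponential small divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be a complex torus without elliptic quotient, embedded as a hypersurface with unitary flat normal bundle $N_C$. We prove that $C$ is a leaf of a holomorphic foliation if $N_C$ is torsion, and also if $N_C$ satisfies a doubly exponential small divisor condition, far weaker than Brjuno's. The statement fails for every torus with an elliptic quotient. We also show that, outside countably many complex lines of normal bundles, the threshold for vertical linearization in dimension at least two is doubly exponential.
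\end{abstract}

\section{Introduction}

Let $C$ be an $n$-dimensional complex torus, embedded as a hypersurface in a complex manifold $M$, with unitary flat normal bundle $N_C$. Ueda's problem asks whether $C$ is a leaf of a non-singular holomorphic foliation defined near $C$. The classical approach is to look for local defining functions of $C$ whose quotients are constants of modulus one. When they exist, $(M,C)$ is called \emph{vertically linearizable}, and their level sets are the leaves.

There are two obstacles. If $N_C$ is not torsion, such functions exist formally, but their construction involves the small divisors
\[
d(k)=\operatorname{dist}(N_C^{k},\mathcal O_C),\qquad \omega(k)=\min_{1\le j\le k}d(j),
\]
measured in $\operatorname{Pic}^0(C)$. Convergence under Diophantine conditions is due to Arnold \cite{Arn} and Ueda \cite{Ued} for curves, and was extended to higher dimension and codimension in \cite{IP,Koi,GS1,GS2}. Stolovitch and Wu \cite{SW} solved the problem for tori of any codimension, when $TM|_C$ splits and $N_C$ is strongly Diophantine. For curves, Ogawa relaxed Ueda's hypothesis to the Brjuno condition $\sum 2^{-i}|\log\omega(2^i)|<\infty$ (see \cite[\S1.1]{CFSTZ}). To our knowledge, no weaker condition was known to suffice for arbitrary $M$. If $N_C$ is torsion, there are formal obstructions to vertical linearization. When they do not vanish, an elliptic curve need not be a leaf of any foliation \cite{Mis,LTV}. Both obstacles have been overcome for special ambient manifolds: see \cite{CFSTZ} for anticanonical curves, and \cite{CLPT} for some torsion normal bundles in compact K\"ahler manifolds.

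We show that the picture given by elliptic curves is misleading in higher dimension. We assume nothing on $M$, and we replace Brjuno's condition by
\begin{equation}\label{P}\tag{P}
\sum_{i\ge1}2^{-i}\log\bigl(2+|\log\omega(2^i)|\bigr)<\infty .
\end{equation}
It holds, for instance, if $d(k)\ge c\exp(-\exp k^a)$ with $a<1$. Our main result is the following.

\begin{thm}\label{main}
Let $C$ be a complex torus which has no elliptic curve as a quotient, embedded as a hypersurface in a complex manifold $M$ with unitary flat normal bundle. Assume that $N_C$ is torsion or satisfies \eqref{P}. Then $C$ is a leaf of a non-singular holomorphic foliation of a neighborhood of $C$ in $M$.
\end{thm}

This applies to every simple torus of dimension $n\ge2$. The foliation may exist even though $(M,C)$ is not vertically linearizable. The next theorem says when Ueda's series do converge.

\begin{thm}\label{lin}
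Let $C$ be any complex torus, embedded as a hypersurface in $M$, with a unitary flat normal bundle satisfying \eqref{P}.
\begin{enumerate}
\item[(a)] If no positive power of $N_C$ has a flat holomorphic connection with cyclic monodromy, then $(M,C)$ is vertically linearizable.
\item[(b)] If $(M,C)$ is not vertically linearizable, then every neighborhood of $C$ contains a compact complex hypersurface disjoint from $C$.
\end{enumerate}
\end{thm}

The hypothesis of (a) excludes countably many complex lines in $\operatorname{Pic}^0(C)$, so it is generic for $n\ge2$. It cannot be dropped, as one sees by suspending a non-linearizable germ of Yoccoz \cite{Yoc}. Part (b) includes elliptic curves. It is a form of Arnold's materialization of resonances \cite{Arn}, and it is the counterpart for neighborhoods of P\'erez-Marco's theorem on small cycles \cite{PM1}, where the double logarithm first appeared. Biswas \cite{Bis} extended that theorem to commuting germs without periodic orbits.

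\begin{prop}\label{sharp}
\begin{enumerate}
\item[(a)] A torus with an elliptic quotient has an embedding with trivial normal line bundle in which it is not a leaf.
\item[(b)] If $N\in\operatorname{Pic}^0(C)$ is not torsion and $k^{-1}\log(2+|\log d(k)|)$ is unbounded, then $C$ has a neighborhood with normal bundle $N$ which is not vertically linearizable.
\end{enumerate}
\end{prop}

So Theorem \ref{main} characterizes the tori for which Ueda's problem has a positive answer for all torsion normal line bundles, and the exponent $a=1$ is critical in Theorem \ref{lin}(a). We leave open the gap between \eqref{P} and the condition in Proposition \ref{sharp}(b), the necessity of an arithmetic condition in Theorem \ref{main}, and the case of higher codimension.

The mechanism is as follows. When $N_C$ is torsion, or extremely close to a torsion bundle, the neighborhood is a tiny perturbation of a model governed by a vector field in one complex variable. Either this field is small after a doubly logarithmic loss of radius, or it has complete trajectories. In the second case we conjugate the neighborhood exactly to the model along each trajectory. The small divisors of this step depend on the direction of the trajectory, which we are free to choose. Two such conjugacies differ by a Stokes transformation, as in \cite{LTV}. The Fourier modes of that transformation lie on a single complex line. Without an elliptic quotient they span a group of rank at most one, and then all Stokes transformations preserve one foliation. This rigidity is analogous to the theorem of Baker and \'Ecalle on centralizers of parabolic germs \cite{Eca}. We also use the elimination of non-resonant modes introduced by Koch \cite{Koc}, and Moser's Newton scheme for commuting systems \cite{Mos}.

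Section 2 recasts the problem in terms of commuting vector fields and contains the three analytic tools: Lemma \ref{cone}, Lemma \ref{kam} and Proposition \ref{glue}. The results above are proved in Section 3.

\section{Setting}

Write $C=\C^n/\Lambda$. For $\xi\in\C^n$ put
\[
e_\xi(z,\zeta)=\exp(\xi\cdot\zeta-\bar\xi\cdot z),\qquad \chi_\xi(\lambda)=e_\xi(\lambda,\bar\lambda),
\]
where the dot is bilinear. The $\chi_\xi$ are the unitary characters of $\Lambda$. The set $\Gamma=\{\xi:\chi_\xi=1\}$ is a lattice, and $\operatorname{Pic}^0(C)=\C^n/\Gamma$. Choose $\nu$ such that $N_C$ is the quotient of $\C^n\times\C$ by $(z,w)\mapsto(z+\lambda,\chi_\nu(\lambda)^{-1}w)$. Then $d(k)=\operatorname{dist}(k\nu,\Gamma)$. Let $g$ be the least length of a non-zero vector of $\Gamma$. We write $x\lesssim y$ if $x/y$ is bounded by a constant depending only on the Euclidean lattice $\Gamma$.

The hypotheses of the theorems enter through two remarks, in which $p\in\Gamma\setminus0$.
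\begin{itemize}
\item[(R1)] If $\Gamma\cap\C p$ has rank two, then $z\mapsto\bar p\cdot z$ maps $\Lambda$ onto a lattice, so $C$ has an elliptic quotient.
\item[(R2)] If $k\nu\in cp+\Gamma$ with $c\in\C$, then $N_C^k$ is also defined by the character $\exp(-c(p\cdot\bar\lambda-\bar p\cdot\lambda))$, whose image is cyclic.
\end{itemize}

Let $\Lambda$ act by $(z,\zeta,w)\mapsto(z+\lambda,\zeta+\bar\lambda,\chi_\nu(\lambda)^{-1}w)$, and set
\[
\cD(\rho,s)=\{|\zeta-\bar z|<\rho,\ |w|<e^s\}/\Lambda .
\]
Holomorphic functions on $\cD(\rho,s)$ are series in the \emph{modes} $e_\xi w^k$, where $k\ge0$ and $\xi\in k\nu+\Gamma$. We use the Banach algebra norms
\[
\Bigl\|\sum f_{\xi,k}e_\xi w^k\Bigr\|_{\rho,s}=\sum|f_{\xi,k}|e^{\rho|\xi|+sk},
\]
with Euclidean norms on vector coefficients. Put $\d=(\d_z,w\d_w)$ and $\db=(\d_{\zeta_1},\dots,\d_{\zeta_n})$.

\begin{defn}
A \emph{system} is a family of commuting holomorphic vector fields
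\[
L_j=\d_{\zeta_j}+\mu_j\cdot\d,\qquad \mu_j=(a_j,b_j)=O(w),\qquad 1\le j\le n,
\]
on some $\cD(\rho,s)$. It is \emph{$\kappa$-resonant} if $\mu$ only contains modes with $|\xi|\le\kappa k$. A \emph{vertical linearization} of the system is a first integral $we^{\varphi}$, with $\varphi$ holomorphic near $\{\zeta=\bar z,\ w=0\}$. A \emph{foliation} of the system is a non-singular holomorphic foliation of codimension one near this set, tangent to the $L_j$ and having $\{w=0\}$ as a leaf.
\end{defn}

Commutation means that
\begin{equation}\label{MC}
\d_{\zeta_i}\mu_j-\d_{\zeta_j}\mu_i+\mu_i\cdot\d\mu_j-\mu_j\cdot\d\mu_i=0 .
\end{equation}
Where $a$ is small, the \emph{real slice} $\{\zeta=\bar z\}$ is transverse to the orbits of the system, so it is a complex manifold. A vertical linearization, or a foliation, of the system induces one on the real slice.

\begin{lemma}\label{init}
There is a system whose real slice is, near $w=0$, a neighborhood of $C$ in $M$.
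\end{lemma}
\begin{proof}
Let $\bar C=\C^n/\bar\Lambda$. For small $\rho$, the set $\{|\zeta-\bar z|<\rho\}/\Lambda$ is a Stein open subset of $C\times\bar C$, hence a locally closed Stein hypersurface of $M\times\bar C$. By the theorem of Docquier--Grauert and Siu \cite[Theorem 3.3.3]{For}, a Stein submanifold has a neighborhood biholomorphic to a neighborhood of the zero section of its normal bundle. This gives coordinates $(z,\zeta,w)$. The projection to $\bar C$ is $\zeta+O(w)$, and we take it as the new $\zeta$. Let $L_j$ be the constant vector fields of the factor $\bar C$. They equal $\d_{\zeta_j}$ on $\{w=0\}$ and preserve the flat coordinate on its normal bundle, so $\mu=O(w)$. Their orbits are the fibers of the projection to $M$, which maps the real slice diffeomorphically near $w=0$.
\end{proof}

After a homothety of $\C^n$, which does not affect \eqref{P}, we may assume that $\|\mu\|_{1,s}<\infty$ for some $s$.

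A \emph{gauge transformation} is a map $\Phi=(z+u^h,\zeta,we^{u^v})$ with $u=(u^h,u^v)=O(w)$. It preserves the existence of vertical linearizations and of foliations. The system $\mu'=\Phi^*\mu$ is determined by
\begin{equation}\label{gauge}
\mu'+\db u+\mu'\cdot\d u=\mu\circ\Phi .
\end{equation}
Expanding exponentials gives $\|f\circ\Phi\|_{\rho,s}\le\|f\|_{\rho+\|u^h\|,\,s+\|u^v\|}$. For an $n$-tuple $f=(f_j)$ without modes $\xi=0$, let
\[
(hf)_{\xi,k}=|\xi|^{-2}\sum_j\bar\xi_j(f_j)_{\xi,k} ,
\]
so that $h\db u=u$. Finally put $|\mu|^\kappa_{\rho,s}=\|a\|_{\rho,s}+\kappa^{-1}\|b\|_{\rho,s}$.

\begin{lemma}\label{cone}
There is $c_0=c_0(n)\in(0,1/100)$ with the following property. Let $\kappa>0$, $0<\sigma\le1$, $\rho=\sigma/\kappa$, and let $\mu$ be a system with $\eta:=|\mu|^\kappa_{3\rho,s}\le c_0\sigma$. Then there is a gauge transformation $\Phi$ on $\cD(\rho,s-2\sigma)$ such that $\mu'=\Phi^*\mu$ is $\kappa/2$-resonant and $|\mu'|^\kappa_{\rho,s-2\sigma}\le2\eta$.

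The map $\Phi$ has an inverse on $\cD(\rho/2,s-3\sigma)$. Both maps move $z$ by at most $\rho/100$ and $\log w$ by at most $\sigma/100$. If all modes of $\mu$ with $|\xi|>\kappa k/2$ have $k\ge k_0$, then $\mu'-\mu=O(w^{k_0})$.
\end{lemma}
\begin{proof}
Multiplying $z$ and $\zeta$ by $\kappa$ reduces to $\kappa=1$, and the constants below depend only on $n$. Let $\pi$ be the projection on the modes with $|\xi|>k/2$. Consider the series $u=\pi u=O(w^{k_0})$, with $k_0\ge1$, normed by $\|\db u\|_{\sigma,s-2\sigma}$. This norm dominates $\|u\|$ and $\|\d u\|$. With $\mu'$ given by \eqref{gauge}, the equation $h\pi\mu'=0$ reads
\[
u=h\pi(\mu\circ\Phi-\mu'\cdot\d u).
\]
The right side has norm at most $\eta$ at $u=0$. Since $\|\d\mu\|_{2\sigma,s-\sigma}=O(\eta/\sigma)$, its Lipschitz constant on the ball of radius $2\eta$ is $O(\eta/\sigma)$. So it has a fixed point if $c_0$ is small. The inverse of $\Phi$ is also obtained by contraction.

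Suppose that $\pi\mu'\ne0$, and let $k$ be its order in $w$. The cone $|\xi|\le k/2$ is closed under addition and $\mu'=O(w)$. Hence the quadratic terms of \eqref{MC} do not contribute to the modes of order $k$ outside the cone. For such a mode, $\xi\wedge\mu'_{\xi,k}=0$ by \eqref{MC}, and $\bar\xi\cdot\mu'_{\xi,k}=0$ by construction. So it vanishes, a contradiction. Thus $\mu'=(1-\pi)(\mu\circ\Phi-\mu'\cdot\d u)$, which gives the bound on $\mu'$.
\end{proof}

\paragraph{Coordinates at a resonance.}
Let $\gamma/q$, with $\gamma\in\Gamma$, be a rational point in lowest terms. After a unitary change of $z$, we have $\nu-\gamma/q=\eps\mathbf e$, where $\eps\ge0$ and $\mathbf e=(1,0,\dots,0)$. Put
\[
v=w\,e^{\eps(\zeta_1-z_1)},\qquad t=v^q .
\]
The modes become $e_pv^k$, with $p=\xi-k\eps\mathbf e\in q^{-1}\Gamma$. In the coordinates $(z,\zeta,v)$ we write $\d=(\d_z,v\d_v)$ and
\[
\mu_j=(a_j,\beta_j),\qquad \beta_j=b_j+\eps(\delta_{j1}-a_j^1),
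\]
and we define the norms with $p$ in place of $\xi$. Equations \eqref{MC} and \eqref{gauge} keep their form.

The function $v$ is invariant under the subgroup $\Lambda'=\ker\chi_{\gamma/q}$, of index $q$. The real torus $K=\C^n/\Lambda'$ acts by translations on the corresponding covering. Let $\av f$ be the $K$-average of $f$, that is, its part with $p=0$, and let $\tilde f=f-\av f$. If $f$ is $\Lambda$-invariant, then $\av f$ is a series in $t$.

\begin{lemma}\label{onedir}
Assume that $\tilde\mu=O(v^{k_0})$ and that $(\av{\beta_j})_j=cv^k\mathbf e+O(v^{k+1})$, with $c\ne0$ and $0\le 2k<k_0$. Then $\mu_j=O(v^{k_0-2k})$ for $j\ge2$.
\end{lemma}
\begin{proof}
Modulo $v^{k_0}$, equation \eqref{MC} reads $\beta_1v\d_v\mu_j=\beta_jv\d_v\mu_1$. If $\beta_j$ had order $r<k_0-k$, then $r>k$ and the vertical component would have a non-zero term of order $r+k$. So $\beta_j=O(v^{k_0-k})$. The horizontal component then gives $a_j=O(v^{k_0-2k})$.
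\end{proof}

\paragraph{Straightening along a line.}
Write $p=(p_1,p^\perp)$. Let $\Theta$ be the set of angles $\theta$ such that $|\Re(p_1e^{i\theta})|\ge c|qp|^{-2n-1}|p_1|$ for all $p\in q^{-1}\Gamma\setminus0$. We choose $c=c(\Gamma)$ so small that the complement of $\Theta$ has measure less than $1/10$. For $\theta\in\Theta$,
\begin{equation}\label{div}
\delta(p):=\max\bigl(|\Re(p_1e^{i\theta})|,\,|p^\perp|\bigr)\gtrsim q^{-2n-1}|p|^{-2n}.
\end{equation}
Let $\tau(x)\in\C$ and $B(x)\in\C^n$, $x\in\R$, be $C^1$ curves with
\begin{equation}\label{curve}
\dot\tau-\overline{\dot B^1}=e^{i\theta},\qquad |\dot B|\le|\dot\tau|/10,\qquad\theta\in\Theta .
\end{equation}
In variables $(Z,\zeta,\tau)\in\C^n\times\C^n\times\C$, set
\[
\cT_\rho(x)=\bigl\{|\tau-\tau(x)|+|\zeta-\overline{Z+B(x)}|<\rho\bigr\}/\Lambda',\qquad \cT_\rho=\bigcup_x\cT_\rho(x),
\]
and $\|f\|_\rho=\int_\R\sup_{\cT_\rho(x)}|f|\,dx$. Let $D_1=\d_{\zeta_1}+\d_\tau$, let $D_j=\d_{\zeta_j}$ for $j\ge2$, and let $\nabla$ be the full gradient.

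\begin{lemma}\label{kam}
There are $c_1,A>0$, depending only on $\Gamma$, with the following property. Let $D_j+\alpha_j\cdot\nabla$ be commuting holomorphic vector fields on $\cT_1$, where $\alpha_j$ has no $\zeta$-component. Assume that $\sup_{\cT_1(x)}|\alpha|\to0$ as $x\to-\infty$, and that
\begin{equation}\label{small}
\sup|\alpha|+\|\alpha_1\|_1+\sum_j\|\tilde\alpha_j\|_1\le c_1q^{-A}.
\end{equation}
Then there is a holomorphic map $\Phi=\id+u$ on $\cT_{1/3}$, fixing $\zeta$, with $|u|,|\nabla u|\le10^{-3}$ and $\Phi_*D_j=D_j+\alpha_j\cdot\nabla$ for all $j$.
\end{lemma}
\begin{proof}
Commutation reads $D_i\alpha_j-D_j\alpha_i=-Q_{ij}$, where $Q_{ij}=\alpha_i\cdot\nabla\alpha_j-\alpha_j\cdot\nabla\alpha_i$. In particular
\begin{equation}\label{mean}
\d_\tau\av{\alpha_j}=-\av{Q_{1j}}\qquad(j\ge2).
\end{equation}
Put $[\alpha]_\rho=\|\alpha_1\|_\rho+\sum_j\|\nabla\alpha_j\|_\rho$. Each term of $Q_{1j}$ contains $\alpha_1$, so \eqref{mean} and Cauchy's estimates give $[\alpha]_{1/2}\lesssim c_1q^{-A}$. Integration from $x=-\infty$ gives $\sup_{\cT_\rho}|\alpha|\lesssim[\alpha]_\rho$. Hence $\|Q_{ij}\|_\rho\lesssim[\alpha]_\rho^2$.

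Expand functions under $K$ as $f=\sum f_p$, with $f_p=F(\tau)e_p(Z,\zeta)$. Then $\|f_p\|_{\rho-\sigma}\le e^{-\sigma|p|}\|f\|_\rho$. We claim that for $p\ne0$ there is an index $i(p)$ such that $D_{i(p)}$ is invertible on the functions $f_p$, with an inverse of norm $\lesssim1/\delta(p)$.

If $\delta(p)=|p^\perp|$, this is clear, since $D_i$ is multiplication by $p_i$ for $i\ge2$. Otherwise take $i(p)=1$. On each translate of the curve $(-B(x),0,\tau(x))$, the equation $D_1U=f_p$ becomes
\[
\dot U+(p_1\dot\tau-\bar p\cdot\dot B)U=\dot\tau f_p .
\]
By \eqref{curve}, the real part of the coefficient is $\Re(p_1e^{i\theta})-\Re(\bar p^\perp\cdot\dot B^\perp)$. It has constant sign and modulus at least $\delta(p)/2$. So there is a unique integrable solution, bounded by the convolution of $2|f_p|$ with $e^{-\delta(p)|x|/2}$. It equals $e_p\int^\tau e^{p_1(\tau'-\tau)}F(\tau')\,d\tau'$, integrated from one end of the curve. By Cauchy's theorem, this is a well-defined holomorphic function. The claim follows.

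Now put
\[
u=\int_{-\infty}^\tau\av{\alpha_1}\,d\tau+\sum_{p\ne0}D_{i(p)}^{-1}\alpha_{i(p),p}.
\]
The commutation relations give
\[
\alpha_j-D_ju=(1-\delta_{j1})\av{\alpha_j}-\sum_{p\ne0}D_{i(p)}^{-1}Q_{i(p)j,p}.
\]
We use \eqref{div}, \eqref{mean} and $\|\alpha_{j,p}\|\le\|\nabla\alpha_{j,p}\|/|p|$. For some $A'=A'(n)$, they give on $\cT_{\rho-\sigma}$
\[
\sup|u|+\sup|\nabla u|+\|\nabla u\|\lesssim(q/\sigma)^{A'}[\alpha]_\rho,\qquad[\alpha-Du]\lesssim(q/\sigma)^{A'}[\alpha]_\rho^2 .
\]
The fields pulled back by $\id+u$ have perturbation $\alpha^+$, where
\[
\alpha^+=(\alpha-Du)+\bigl(\alpha\circ(\id+u)-\alpha\bigr)-\alpha^+\cdot\nabla u .
\]
Each of the last two terms is bounded by the product of a bounded factor and an integrable one. So $[\alpha^+]_{\rho-3\sigma}\lesssim(q/\sigma)^{A''}[\alpha]_\rho^2$ for some $A''(n)$, provided $(q/\sigma)^{A''}[\alpha]_\rho$ is small. Moreover $\alpha^+\to0$ as $x\to-\infty$. We iterate this step with $\sigma=2^{-l}/100$, $l\ge0$, starting from $\rho=1/2$. If $A$ is large and $c_1$ is small, the errors decrease quadratically and the compositions converge to $\Phi$.
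\end{proof}

We apply this lemma to a system close to a \emph{model} $\mu_1=(m,\beta)$, $\mu_j=0$ for $j\ge2$. Here $m$ and $\beta\not\equiv0$ are holomorphic functions of $t$, with $m(0)=0$ and $|m|,|\beta|,|v\d_v\beta|\le1/100$. A \emph{line} of direction $\theta$ is a non-constant solution $v(x)$ of
\begin{equation}\label{line}
\dot v=c_\theta(v)\,v\beta,\qquad c_\theta=\frac{e^{i\theta}+\overline{m^1}e^{-i\theta}}{1-|m^1|^2}.
\end{equation}
Along a complete line with $\theta\in\Theta$, the primitives $\tau=\int dv/(v\beta)$ and $B=\int m\,d\tau$ satisfy \eqref{curve}. The flow of $v\beta\d_v$ extends $v$ and $B$ holomorphically to the $1$-neighborhood of $\tau(\R)$, as long as it stays in the domain. With $Z=z-B(\tau)$, the system becomes $D_j+\alpha_j\cdot\nabla$, where
\begin{equation}\label{alpha}
\alpha_j^\tau=\frac{\beta_j-\delta_{j1}\beta}{\beta},\qquad\alpha_j^Z=a_j-\delta_{j1}m-m\alpha_j^\tau .
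\end{equation}
We call a complete line \emph{admissible} if $\theta\in\Theta$, if $v(x)\to0$ as $x\to-\infty$, and if $\alpha$ is defined on $\cT_1$ and satisfies the hypotheses of Lemma \ref{kam}.

\begin{prop}\label{glue}
Assume that every small $v\ne0$ lies on an admissible line.
\begin{enumerate}
\item[(a)] If $\Gamma\cap\C\mathbf e$ has rank at most one, the system has a foliation.
\item[(b)] If $\Gamma\cap\C\mathbf e=0$ and $\beta(0)=\eps>0$, it has a vertical linearization.
\end{enumerate}
\end{prop}
\begin{proof}
Put $F=\tau-\zeta_1+e^{i\vartheta}Z_1$. Here $e^{i\vartheta}=\bar p_1/p_1$ if $\Gamma\cap\C\mathbf e$ is generated by $p\ne0$, and $\vartheta=0$ if this group is zero. Then $D_jF=0$ for all $j$.

Let $f$ be a holomorphic function on some $\cT_\rho(x)$ with $D_jf=0$ for all $j$. The equations for $j\ge2$ force its modes to satisfy $p^\perp=0$. The equation for $j=1$ then makes $f_p$ a constant multiple of $e_pe^{-p_1\tau}=e^{-p_1F}$. So $f$ is a function of $F$ in case (a), and is constant in case (b).

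For each small $v_*\ne0$, take an admissible line through $v_*$ and a map $\Phi$ as in Lemma \ref{kam}. Near $v_*$, the function $\tau$ is a coordinate on a disc of radius one. Let $\Phi,\Phi'$ be two such maps, attached to points at $\tau$-distance less than $1/50$, and choose the same primitives $\tau,B$ for both. Then $\Phi'^{-1}\Phi=\id+u$ is defined on $\cT_{1/5}(x)$ and preserves each $D_j$. Thus $D_ju=0$, so $u$ is a function of $F$. It follows that $F\circ\Phi'^{-1}\Phi$ is a function of $F$.

Hence the foliations $\{F\circ\Phi^{-1}=\mathrm{const}\}$, restricted to the sets $\cT_{1/100}(x)$, glue together. They define a foliation on the complement of $\{v=0\}$ in a neighborhood of $\{\zeta=\bar z,\ v=0\}$, tangent to the $L_j$. It is independent of the choices made, so it is invariant under $\Lambda/\Lambda'$. Since $\nabla u$ is small, it is defined by a form
\[
dv+v\beta\,(f\cdot dz+f'\cdot d\zeta)
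\]
with $f,f'$ holomorphic and bounded. By Riemann's theorem, this form extends across $\{v=0\}$, which becomes a leaf. This proves (a).

In case (b), the maps $\Phi'^{-1}\Phi$ are translations. So the forms $d(F\circ\Phi^{-1}-F)$ glue to a closed form $\psi$. It has no periods on the $K$-orbits, and it is bounded in the frame $dz,d\zeta,dv/v$. Thus $\psi=c\,dv/v+d\varphi$, where $\varphi$ is single valued and grows at most logarithmically. So $\varphi$ is holomorphic across $\{v=0\}$. Along an admissible line, $F\circ\Phi^{-1}-F$ stays bounded while $v\to0$, so $c=0$. Finally
\[
\eps F=\eps\int\frac{(1-m^1)\,dv}{v\beta}-\eps(\zeta_1-z_1)=\log w+(\text{a holomorphic function of }v).
\]
Therefore $\eps(F+\varphi)$ is a first integral of the form $\log w+\varphi_1$, with $\varphi_1$ holomorphic. Averaging $\varphi_1$ over $\Lambda/\Lambda'$ gives a vertical linearization.
\end{proof}

\section{Proof of the main results}

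\paragraph{Torsion normal bundles.}
Let $\nu=\gamma/q$, so that $\eps=0$ and $v=w$. A $\kappa$-resonant system satisfies $\tilde\mu=O(v^{k_0})$ as soon as $\kappa k_0<g/q$, and it is defined for any $\rho$ when $s$ is small enough. Apply Lemma \ref{cone} with small $\kappa,\sigma$ and very negative $s$. We get, for each $k_0$, a gauge in which $\tilde\mu=O(v^{k_0})$. Passing to a larger $k_0$ does not change the terms already normalized.

Suppose first that $\av{\beta_j}=O(v^{k_0})$ for all $j$ and all $k_0$. Then $(M,C)$ is vertically linearizable up to every finite order. For a torsion normal bundle, this implies that $(M,C)$ is vertically linearizable, by \cite[Theorem 3]{Ued} and, in any dimension, \cite[Theorem 1.1]{Koi}.

Otherwise, after a unitary change of $z$, we have $(\av{\beta_j})_j=cv^k\mathbf e+O(v^{k+1})$ with $c\ne0$ and $k\ge1$. Take $k_0=6k$ and $(m,\beta)=\av{\mu_1}$. By Lemma \ref{onedir}, the system differs from this model by $O(v^{4k})$. So $\alpha=O(v^{3k})$ in \eqref{alpha}.

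Put $Y=-1/(kcv^k)$. Along a line, $\dot Y=e^{i\theta}+o(1)$ as $v\to0$, uniformly in $\theta$. Given a small $v_*$, choose $\theta\in\Theta$ so that $e^{i\theta}$ is within the angle $1/10$ of being orthogonal to $Y(v_*)$. The line with $v(0)=v_*$ is then complete, and $|Y(x)|\ge\frac14(|Y(v_*)|+|x|)$. On $\cT_1(x)$ we have $\alpha=O(|Y(x)|^{-3})$. So the left side of \eqref{small} tends to zero with $v_*$, and the line is admissible when $v_*$ is small. Proposition \ref{glue}(a) and (R1) now prove Theorem \ref{main} for torsion normal bundles.

\paragraph{The iteration.}
From now on $N_C$ satisfies \eqref{P}. For $l\ge0$ put
\[
\kappa_l=2^{-l},\qquad\sigma_l=(l+10)^{-2},\qquad\rho_l=\sigma_l/\kappa_l,\qquad\eta_l=c_0\sigma_l .
\]
We construct systems $\mu^{(l)}$ and decreasing numbers $s_l$ such that
\begin{equation}\label{H}\tag{H$_l$}
\mu^{(l)}\text{ is $\kappa_l$-resonant}\qquad\text{and}\qquad|\mu^{(l)}|^{\kappa_l}_{0,s_l}\le\eta_l .
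\end{equation}
By Lemmas \ref{init} and \ref{cone}, we can achieve (H$_0$), with $s_0$ as negative as we wish. Under \eqref{H} we have $|\mu^{(l)}|^{\kappa_l}_{3\rho_l,s_l-3\sigma_l}\le\eta_l$. Lemma \ref{cone} then gives a $\kappa_{l+1}$-resonant system $\mu^{(l+1)}=\Phi_l^*\mu^{(l)}$ with
\begin{equation}\label{step}
|\mu^{(l+1)}|^{\kappa_{l+1}}_{0,s_l-5\sigma_l}\le4\eta_l\le5\eta_{l+1}.
\end{equation}

\begin{lemma}\label{conv}
If \eqref{H} holds for all $l$ and $s_\infty=\inf s_l>-\infty$, then $(M,C)$ is vertically linearizable.
\end{lemma}
\begin{proof}
The map $\Phi_l^{-1}$ is defined on $\cD(\rho_l/2,s_l-6\sigma_l)$. It moves $z$ by at most $\rho_l/100$ and $\log w$ by at most $\sigma_l/100$. Since $\rho_{l+1}\ge1.6\rho_l$, all the maps $\Psi_l=\Phi_{l-1}^{-1}\cdots\Phi_0^{-1}$ are defined on $\cD(\rho_0/2,s_\infty-1)$. There $w\circ\Psi_l=we^{\varphi_l}$, and the $\varphi_l$ converge uniformly. Moreover $L_j^{(0)}(\log w+\varphi_l)=b_j^{(l)}\circ\Psi_l$ is bounded by $\kappa_l\eta_l$, which tends to zero.
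\end{proof}

Let $q_l$ be the least $k\ge1$ with $d(k)\le\kappa_lk$. Then $\mu^{(l)}=O(w^{q_l})$. So by \eqref{step}, we can always ensure (H$_{l+1}$) by the \emph{ordinary step}
\[
s_{l+1}=s_l-5\sigma_l-2/q_{l+1}.
\]
This would suffice under Brjuno's condition. We must do better when $q_l$ stays constant for a long time.

Call \emph{block} of $q$ the interval of indices $l$ with $q_l=q$. Choose $\gamma\in\Gamma$ closest to $q\nu$. The fraction $\gamma/q$ is in lowest terms by minimality of $q$, and $\eps=d(q)/q$. The last index $J$ of the block satisfies $\kappa_{J+1}<\eps\le\kappa_J$. Put
\[
E=E_0+q+J,\qquad l_*=\lceil6\log_2E\rceil,
\]
where $E_0$ is a large integer depending only on $\Gamma$. Note that $\eps\ge e^{-E}$.

If $l>0$ is the first index of the block, two distinct rational points with denominators at most $q$ lie within $3\kappa_l$ of each other. So
\begin{equation}\label{start}
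2^l\le3q^2/g,
\end{equation}
and the block starts before $l_*$. We call the block \emph{long} if $J>l_*$. We use ordinary steps, except for the steps $l\to l+1$ with $l_*\le l<J$ in long blocks.

Consider a long block. Let $\mu=\mu^{(l_*)}$ and $\kappa=\kappa_{l_*}\le E^{-6}$. To simplify the notation, rescale $w$ so that $e^{qs_{l_*}}=E^6$. A mode of $\mu$ of order $k<E^4$ has $qp\in\Gamma$ and $|qp|\le2qk\kappa<g$, so $p=0$. By Lemma \ref{onedir}, in the coordinates $(z,\zeta,v)$,
\[
\mu=\mu^*+O(v^{E^4}),\qquad\mu_1^*=(m,\beta),\qquad\mu_j^*=0\quad(j\ge2).
\]
Here $\mu^*$ is the part of order less than $E^4$, and $m,\beta$ are polynomials in $t$. We have $m(0)=0$ and $\beta(0)=\eps$. Their $\ell^1$ norms on $|t|\le E^6$ are at most $1$ and $3\kappa$ respectively. We call $\{|t|=r\}$ a \emph{trapping circle} if $r\le E^{-3}$ and $|\beta|\ge100\eps$ on it.

\begin{lemma}\label{free}
If there is no trapping circle, then \eqref{H} can be ensured up to $l=J$, with
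\[
s_{l_*}-s_J\le\frac{14\log E+3}{q}+5\sum_{l_*\le l<J}\sigma_l .
\]
\end{lemma}
\begin{proof}
We use the Beurling--Nevanlinna estimate \cite[\S4.5]{Ran}: if $f\le A$ is subharmonic on the unit disc, $A\ge0$, and $\inf_{|t|=r}f\le0$ for all $r<1$, then $f(t)\le\frac4\pi A|t|^{1/2}$. Apply it to $\log|\beta/100\eps|\le E$ on the disc $|t|<E^{-3}$. It gives $|\beta|\lesssim\eps$ for $|t|\le E^{-5}$.

The function $\beta-\eps(1-m^1)$ is the vertical part of $\mu^*$ in the coordinate $w$, and it vanishes at $t=0$. So its $\ell^1$ norm on $|t|\le E^{-8}$ is $\lesssim\eps E^{-3}$. That of $m$ is at most $E^{-14}$. For $l\le J$ we have $\kappa_l\ge\eps$ and $\eta_l\ge c_0E^{-2}$. Hence, after lowering $s_{l_*}$ by $14q^{-1}\log E$, we have $|\mu^*|^{\kappa_l}_{0,s}\le\eta_l/2$ for all $l\le J$ and all $s\le s_{l_*}$.

The modes of $\mu^*$ satisfy $|\xi|=\eps k\le\kappa_Jk$. By the last assertion of Lemma \ref{cone}, $\mu^{(l)}=\mu^*+O(w^{E^4})$ for $l_*\le l\le J$. So by \eqref{step}, the choice $s_{l+1}=s_l-5\sigma_l-3E^{-4}$ makes the remainder smaller than $\eta_{l+1}/2$, and gives (H$_{l+1}$). Finally $3JE^{-4}\le3/q$.
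\end{proof}

\begin{prop}\label{notrap}
If no trapping circle ever occurs, then $(M,C)$ is vertically linearizable.
\end{prop}
\begin{proof}
For a block with $2^i\le q<2^{i+1}$ we have
\[
\log E\lesssim X_i:=i+1+\log\bigl(2+|\log\omega(2^{i+1})|\bigr).
\]
An ordinary step ends at an index $l\le l_*$ of its block. So $O(X_i)$ ordinary steps end in such blocks. By \eqref{start}, at most one of these blocks is long. The total decrease of $s_l$ is therefore $\lesssim\sum\sigma_l+\sum2^{-i}X_i$, which is finite by \eqref{P}. We conclude by Lemma \ref{conv}.
\end{proof}

\paragraph{Trapping circles.}
Assume now that some long block has a trapping circle $\{|t|=r\}$. We stop the iteration at $l_*$ and work in the coordinates $(z,\zeta,v)$. Call a quantity \emph{negligible} if it is at most $\exp(-E^3+O(E))$. This notion is stable under multiplication by fixed powers of $E$ and of $1/\eps$. The modes of $\mu$ satisfy $|p|\le2\kappa k$, and those of $\mu-\mu^*$ have $k\ge E^4$. Hence
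\begin{equation}\label{sizes}
\|\mu^*\|_{3,3/q}\lesssim E^{-6},\qquad\|\mu-\mu^*\|_{3,3/q}\ \text{ is negligible}.
\end{equation}
Let $N$ be the number of zeros of $\beta$ in $|t|<r$. The minimum principle and Jensen's formula give $1\le N\le E$.

To apply Lemma \ref{kam}, we need the perturbation to vanish at these zeros, which may be multiple or arbitrarily close to each other.

\begin{lemma}\label{prep}
After a negligible gauge transformation, the following holds in the norm $\|\cdot\|_{1,1/q}$. The difference $\mu-\mu^*$ is negligible and $O(v)$. The function $\av{\beta_1}$ has $N$ zeros in $|t|<r$. If $P(t)$ is the monic polynomial with these zeros, then $P$ divides every $\av{\beta_j}$, and $\tilde\mu=P^3S$ with $S=O(v)$ negligible.
\end{lemma}
\begin{proof}
Let $\mathcal P$ be the set of monic polynomials of degree $N$ whose other coefficients have $\ell^1$ norm at most $2E^{-2}$. It is compact and convex, and it contains every monic polynomial with $N$ zeros in $|t|<r$. For $P\in\mathcal P$, each series $f=O(v)$ has a Weierstrass division
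\[
f=P^3S+\mathrm r_P(f),
\]
where $S$ and $\mathrm r_P(f)$ are $O(v)$, and $\mathrm r_P(f)$ has degree at most $3Nq$ in $v$. Since $P^3$ is close to $t^{3N}$, both operators have norm at most $2$ in $\|\cdot\|_{\rho,s}$ for $s\ge0$. They depend continuously on $P$. A series $u$ of degree at most $3Nq$ with $\av u=0$ has modes $|p|\ge g/q$. So
\begin{equation}\label{ell}
\|u\|+\|\d u\|\lesssim E^3\|\db u\| .
\end{equation}

\emph{Choice of the gauge.} Fix $P\in\mathcal P$. Among such series $u=O(v)$, normed by $\|\db u\|_{2,2/q}$, we solve $h\,\mathrm r_P(\tilde\mu')=0$. By \eqref{gauge}, this equation says that $u$ is the image under $h\,\mathrm r_P$ of the part of $\mu\circ\Phi-\mu'\cdot\d u$ with $p\neq0$. This map takes a negligible value at $u=0$. By \eqref{sizes}, \eqref{ell} and Cauchy's estimate, its Lipschitz constant is $\lesssim E^{-2}$ on a ball of negligible radius. So it has a negligible fixed point, which depends continuously on $P$.

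By Rouch\'e's theorem, $\av{\beta_1'}$ has $N$ zeros in $|t|<r$. They define a polynomial in $\mathcal P$, depending continuously on $P$. By Brouwer's theorem we can choose $P$ equal to this polynomial. We now drop the primes. Then $\tilde\mu=P^3S+R$, where $S$ and $R$ are negligible and $hR=0$.

Let $\varrho$ be the $\|\cdot\|_{1,1/q}$ norm of $(\d_{\zeta_i}R_j-\d_{\zeta_j}R_i)_{i<j}$. As $hR=0$, the analogue of \eqref{ell} gives $\|R\|+\|\d R\|\lesssim E^3\varrho$. We show that $\varrho=0$. Below, ``small'' means at most a negligible multiple of $\varrho$.

\emph{The mean of \eqref{MC}.} For $j\ge2$, its vertical component is
\[
q\,t\,\av{\beta_1}^2\frac{d}{dt}\frac{\av{\beta_j}}{\av{\beta_1}}=-\av{\tilde\mu_1\cdot\d\tilde\beta_j-\tilde\mu_j\cdot\d\tilde\beta_1}=tP^2F_1+tF_2 .
\]
Here $F_1$ is holomorphic, and $F_2$ collects the terms containing $R$, so it is small. Let $\Pi_j$ be the sum of the principal parts of $\av{\beta_j}/\av{\beta_1}$ in $|t|<r$. Then $\Pi_j'$ is the sum of the principal parts of $F_2/(q\av{\beta_1}^2)$. Cauchy's formula on the trapping circle shows that $\Pi_j'$ is small on $|t|\ge1/2$. It is $O(t^{-2})$ at infinity, so $\Pi_j$ is small on $|t|\ge1$. Thus $\av{\beta_j}$ is congruent modulo $P$ to the holomorphic function $\av{\beta_1}\Pi_j$. This function is small in $\|\cdot\|_{1,1/q}$, by the maximum principle on $|t|\le e^2$.

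\emph{The other modes of \eqref{MC}.} Apply $\mathrm r_P$ to them. The linear terms give $\d_{\zeta_i}R_j-\d_{\zeta_j}R_i$. The quadratic terms containing $R$ have norm $\lesssim E^{-5}E^3\varrho$. All the other terms are divisible by $P^3$, except
\[
\av{\beta_i}\,(v\d_vP^3)\,S_j .
\]
This term is divisible by $P^3$ for $i=1$, and is small modulo $P^3$ for $i\ge2$. Altogether $\varrho\le\varrho/2$. So $\varrho=0$, whence $R=0$ and $\Pi_j=0$.
\end{proof}

We now take $(m,\beta)=\av{\mu_1}$ as the model. We still have $m(0)=0$ and $\beta(0)=\eps$, and $|\beta|\ge90\eps$ on the trapping circle.

\begin{lemma}\label{lines}
Every small $v\ne0$ lies on an admissible line.
\end{lemma}
\begin{proof}
Call a line \emph{good} if it is complete, tends to $0$ as $x\to-\infty$, stays in $|t|<r$, and satisfies $\int_\R|v||\beta|^2dx<1$.

\emph{Good lines with $\theta\in\Theta$ are admissible.} During a complex time of modulus at most one, the flow of $v\beta\d_v$ changes $\log t$ and $\log\beta$ by $O(E^{-5})$. So a point reached in this way from $|t|<r$ either lies in that disc, or satisfies $|\beta|\ge\eps$. By the maximum principle in the first case, and directly in the second, $|P/\beta|\le1/\eps$ there, and $\av{\beta_j}/\beta$ is negligible for $j\ge2$. By \eqref{alpha} and Lemma \ref{prep}, $\alpha$ is negligible and tends to $0$ with $v$. Moreover $\av{\alpha_1}=0$, and on $\cT_1(x)$ each $\tilde\alpha_j$ is bounded by a negligible multiple of $|v(x)||\beta(v(x))|^2$. So \eqref{small} holds.

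\emph{Each direction $|\theta|<1$ has a good line.} Let $W$ be a primitive of $d\tau-\overline{m^1d\tau}$, so that $\dot W=e^{i\theta}$ along lines. Near $v=0$, the function $W-\eps^{-1}\log v$ is smooth and single valued. Hence $e^{\eps W}$ is a smooth coordinate in which \eqref{line} is a linear source. The lines issuing from $0$ are labelled by
\[
y=\Im W-\tan\theta\,\Re W\in\R/2\pi\eps^{-1}\Z .
\]
The label is a smooth function on the open set swept by these lines in $|t|<1$, and $|dy|\le2|dv/v\beta|$. So the labels of lines meeting the trapping circle have measure at most $4\pi/(90\eps)$. The other labels have measure at least $1/\eps$, and their lines stay in $|t|<r$. Since $dx\,dy\le2|v\beta|^{-2}d\mathrm{Area}(v)$,
\[
\iint|v||\beta|^2\,dx\,dy\le2\int_{|v|<1}|v|^{-1}d\mathrm{Area}(v)=4\pi .
\]
So one of these lines has integral at most $4\pi\eps<1$.

\emph{Goodness is an open condition in $(\theta,y)$, except at finitely many $\theta$.} On a good line, $|v||\beta|^2$ is integrable and has bounded derivative, so it tends to zero. Hence the line converges, as $x\to+\infty$, to a zero $v_1$ of $\beta$.

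If $v_1$ is simple, the linear part of \eqref{line} is multiplication by $c_\theta(v_1)v_1\d_v\beta(v_1)$. Its real part is non-zero, except for finitely many $\theta$. So $v_1$ is a hyperbolic sink, and nearby lines converge to it at a uniform exponential rate.

If $v\beta\sim c(v-v_1)^{k+1}$ with $k\ge1$, then $Y=-1/(kc(v-v_1)^k)$ satisfies $\dot Y=c_\theta(v_1)+o(1)$ near $v_1$. On the given line, $\Re(Y/c_\theta(v_1))\to+\infty$. On nearby lines this quantity also becomes large, and then keeps growing at rate at least $1/2$. Moreover $|\beta|^2=O(|Y|^{-2})$. In both cases nearby lines stay in $|t|<r$ and the integral varies continuously.

\emph{Conclusion.} Choose a non-exceptional density point of $\Theta$ in $(-1,1)$. We obtain a rectangle $I\times I'$ of good pairs $(\theta,y)$ such that $I\cap\Theta$ has positive measure. The line of direction $\theta$ through a small $v$ has label $\Im W(v)-\tan\theta\,\Re W(v)$, and $\Re W(v)\to-\infty$ as $v\to0$. By the Riemann--Lebesgue lemma, this label becomes equidistributed as $\theta$ runs over $I\cap\Theta$, uniformly in $\Im W(v)$. So for small $v$ it lies in $I'$ for some $\theta\in I\cap\Theta$.
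\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and of Theorem \ref{lin}(a)]
The torsion case was treated above. If no trapping circle occurs, Proposition \ref{notrap} applies. Otherwise, after finitely many gauge transformations, Lemma \ref{lines} provides the hypothesis of Proposition \ref{glue}. If $C$ has no elliptic quotient, then $\Gamma\cap\C\mathbf e$ has rank at most one by (R1), and we get a foliation. Under the hypothesis of Theorem \ref{lin}(a), the relation $q\nu-\gamma=q\eps\mathbf e$ and (R2) give $\Gamma\cap\C\mathbf e=0$, and we get a vertical linearization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lin}(b)]
By Proposition \ref{notrap}, a trapping circle occurs, however negative $s_0$ is. Let $t_1$ be a zero of the polynomial $P$ of Lemma \ref{prep}; it is not zero, since $\beta(0)=\eps$. All the $\beta_j$ vanish on $\{t=t_1\}$. So this set is invariant under the system, and it cuts a compact complex hypersurface on the real slice.

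We carry this hypersurface back to $M$. The map $\Phi_l$ sends the real slice of $\cD(\rho_l,s_{l+1})$ to points with $|\zeta-\bar z|\le\rho_l/100$. Since $|a|\le\eta_l$, each such point slides along its orbit to a unique nearby point of the real slice. As $|b|\le\kappa_l\eta_l$, this changes $\log|w|$ by less than $\sigma_l$. We obtain a local biholomorphism from the real slice of $\mu^{(l+1)}$ in $|w|<e^{s_{l+1}}$ to that of $\mu^{(l)}$ in $|w|<e^{s_l}$. It preserves the complement of $\{w=0\}$. The same applies to the negligible gauge transformation of Lemma \ref{prep}. The image of our hypersurface is a compact hypersurface of $M\setminus C$ contained in $\{|w|<e^{s_0}\}$, and $s_0$ is arbitrarily negative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
(a) Let $C\to C_1$ be an elliptic quotient with connected kernel $T$. Then $C=(\C\times T)/\pi_1(C_1)$, for a homomorphism $\pi_1(C_1)\to T$. Every elliptic curve $C_1$ has a surface neighborhood $S$, with trivial normal bundle, in which it is not a leaf \cite{Mis,LTV}. We may assume that $S$ retracts on $C_1$. Let $\tilde S$ be its universal covering, and put $M=(\tilde S\times T)/\pi_1(C_1)$.

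Suppose that $C$ is a leaf in $M$. Along a fiber $T$ close to $C$, the cotangent bundle is trivial, and the conormal line of the foliation stays in an affine chart of its projectivization. So this line is constant along the fiber. The restriction of the foliation to $\tilde S\times\{a\}$ is then independent of $a$. It descends to a foliation near $C_1$ in $S$ with leaf $C_1$, a contradiction.

(b) We follow the method of P\'erez-Marco \cite{PM2}. Let $\lambda_1,\dots,\lambda_{2n}$ be the values of $\chi_\nu^{-1}$ on a basis of $\Lambda$. We construct entire functions $H_l=w+O(w^2)$ without critical points, and maps $f_{i,l}$ holomorphic near the closed unit disc, with
\[
f_{i,l}(0)=0,\qquad H_l\circ f_{i,l}=\lambda_iH_l .
\]
Start from $H_1=w$. Given $H_l$, take a large $q$ and a number $c$ with $|c|=ql^q$. Put
\[
G(w)=w\exp\int_0^w(e^{cx^q}-1)\frac{dx}{x},\qquad X=we^{-cw^q}\d_w .
\]
Then $G$ has no critical point and $XG=G$. Write $\lambda_i=\varsigma_ie^{\sqrt{-1}\delta_i}$, with $\varsigma_i^q=1$ and $\delta_i=O(d(q))$. The maps $g_i=\varsigma_i\exp(\sqrt{-1}\delta_iX)$ satisfy $G\circ g_i=\lambda_iG$.

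By hypothesis, for any $R$ there are arbitrarily large $q$ for which $d(q)\exp(ql^qR^q)$ is arbitrarily small. So $g_i$ can be made as close as we wish to $\lambda_iw$ on any given disc. The implicit function theorem then solves $H_l\circ f_{i,l+1}=g_i\circ H_l$, with $|f_{i,l+1}-f_{i,l}|\le2^{-l}$ on the unit disc. Put
\[
H_{l+1}=G\circ H_l=H_l+(c/q)w^{q+1}+O(w^{q+2}).
\]
We choose the argument of $c$ so that the coefficient of $w^{q+1}$ in $H_{l+1}$ has modulus at least $l^q$, and we take the integers $q$ increasing with $l$.

The $f_{i,l}$ converge to germs $f_i$. The $H_l$ converge formally to a divergent series $H$ with $H\circ f_i=\lambda_iH$. So the $f_i$ commute, and their suspension over $C$ is a neighborhood with normal bundle $N$. Since $H^0(C,N^{-k})=0$ for $k\ge1$, a vertical linearization of it would be a constant multiple of $H$. Hence there is none.
\end{proof}

\begin{thebibliography}{CFSTZ}

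\bibitem[Arn]{Arn} V.~I. Arnold, Bifurcations of invariant manifolds of differential equations, and normal forms of neighborhoods of elliptic curves, \emph{Funct. Anal. Appl.} 10 (1976).

\bibitem[Bis]{Bis} K.~Biswas, Simultaneous linearization of commuting germs of holomorphic diffeomorphisms, arXiv:0911.2766.

\bibitem[CFSTZ]{CFSTZ} Y.~Chen, S.~Filip, S.~Sun, V.~Tosatti, J.~Zhang, Compact K\"ahler surfaces with semipositive anticanonical bundle, arXiv:2609.26716.

\bibitem[CLPT]{CLPT} B.~Claudon, F.~Loray, J.~V. Pereira, F.~Touzet, Compact leaves of codimension one holomorphic foliations on projective manifolds, arXiv:1512.06623.

\bibitem[Eca]{Eca} J.~\'Ecalle, Th\'eorie it\'erative: introduction \`a la th\'eorie des invariants holomorphes, \emph{J. Math. Pures Appl.} 54 (1975).

\bibitem[For]{For} F.~Forstneri\v c, \emph{Stein manifolds and holomorphic mappings}, 2nd ed., Springer, 2017.

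\bibitem[GS1]{GS1} X.~Gong, L.~Stolovitch, Equivalence of neighborhoods of embedded compact complex manifolds and higher codimension foliations, \emph{Arnold Math. J.} 8 (2022).

\bibitem[GS2]{GS2} X.~Gong, L.~Stolovitch, On neighborhoods of embedded complex tori, arXiv:2206.06842.

\bibitem[IP]{IP} Yu.~S. Il'yashenko, A.~S. Pyartli, Neighborhoods of zero type in embedded complex tori, \emph{Trudy Sem. Petrovsk.} 5 (1979).

\bibitem[Koc]{Koc} H.~Koch, A renormalization group for Hamiltonians, with applications to KAM tori, \emph{Ergodic Theory Dynam. Systems} 19 (1999).

\bibitem[Koi]{Koi} T.~Koike, Higher codimensional Ueda theory for a compact submanifold with unitary flat normal bundle, arXiv:1606.01837.

\bibitem[LTV]{LTV} F.~Loray, F.~Touzet, S.~Voronin, Two dimensional neighborhoods of elliptic curves: analytic classification in the torsion case, arXiv:2001.03033.

\bibitem[Mis]{Mis} M.~Mishustin, On foliations in neighborhoods of elliptic curves, \emph{Arnold Math. J.} 2 (2016).

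\bibitem[Mos]{Mos} J.~Moser, On commuting circle mappings and simultaneous Diophantine approximations, \emph{Math. Z.} 205 (1990).

\bibitem[PM1]{PM1} R.~P\'erez-Marco, Sur les dynamiques holomorphes non lin\'earisables et une conjecture de V.~I. Arnold, \emph{Ann. Sci. \'Ecole Norm. Sup.} 26 (1993).

\bibitem[PM2]{PM2} R.~P\'erez-Marco, Nonlinearizable holomorphic dynamics having an uncountable number of symmetries, \emph{Invent. Math.} 119 (1995).

\bibitem[Ran]{Ran} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge Univ. Press, 1995.

\bibitem[SW]{SW} L.~Stolovitch, X.~Wu, Ueda foliation problem for complex tori, arXiv preprint, March 2024.

\bibitem[Ued]{Ued} T.~Ueda, On the neighborhood of a compact complex curve with topologically trivial normal bundle, \emph{J. Math. Kyoto Univ.} 22 (1982/83).

\bibitem[Yoc]{Yoc} J.-C. Yoccoz, Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques, \emph{Ast\'erisque} 231 (1995).

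\end{thebibliography}
\end{document}
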